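# Saturation of the Gluon Density at Small x for Any Number of Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saturation of the gluon density is usually derived from the small $x$ renormalization group by a Gaussian or mean field approximation. We prove a form of it from the full fixed coupling JIMWLK equation, for any finite number of colors. We show that one unit of $\bar\alpha Y$ screens the color correlation of two small dipoles, whatever the target. It follows that the Weizsäcker-Williams distribution at fixed $Q^2$ grows more slowly than any power of $1/x$, uniformly in the cutoffs.

## 1. Introduction

BFKL evolution makes the gluon density grow as a power of $1/x$. In [1,2] it was argued, from an approximate renormalization group (RG) equation for the McLerran-Venugopalan model [3], that non-linear effects reduce this to a growth linear in $Y=\ln(1/x)$ and proportional to $Q^2$.

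The complete leading logarithmic RG equation, JIMWLK, was found later [4]. Linear growth and color screening were then obtained from unitarity arguments [5] and from Gaussian approximations [6]. The most recent such analysis is [7]. The exact equation for the Weizsäcker-Williams distribution is known but does not close [8]. At finite $N_c$ it has been studied numerically [9]. The Gaussian approximation fails to reproduce fully most of the gluon distributions tested against JIMWLK in [10], and its error has not been quantified [11]. To our knowledge, no published argument free of such approximations excludes power growth at finite $N_c$.

We give such an argument. Let $\bar\alpha=\alpha_sN_c/\pi$, and let $Q_0$ be the momentum scale of the initial condition. For $\bar\alpha Y\ge1$ we prove

$$
\frac{xG(x,Q^2)}{\text{area}}\le C\,\frac{Q^2}{\alpha_s}\exp\Big(C\sqrt{\bar\alpha Y+\ln_+(Q_0/Q)}\Big),\tag{1}
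$$

where $C$ depends only on $N_c$. This follows from a screening bound, Theorem 1, which holds for every initial condition. The bound (1) shows that the intercept at fixed $Q^2$ is zero. It does not establish the linear growth suggested by the approximate treatments.

The mechanism is as follows. Every logarithmic interval of distances between two points rotates their relative color independently, as in the Mermin-Wagner and McBryan-Spencer arguments [14]. These rotations destroy the correlation, except for the part that the evolution regenerates. To control that part we compare solutions driven by related noises. Wilson lines with a common noise were used in [13], and we also use the Möbius invariance of the kernel [15]. The new ingredient is a comparison that removes the noise in one interval of distances, keeps the remaining color rotations exactly, and is stable in the ultraviolet.

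## 2. McLerran-Venugopalan Model

Write $N=N_c$. The target is described by Wilson lines $V_u\in SU(N)$ on a finite set $\Lambda$ of sites of a square lattice with spacing $a$.

For matrices put $(X,X')=\mathrm{tr}\,X^\dagger X'/N$, $\|X\|^2=(X,X)$ and $\mathrm{Ad}(G)X=GXG^\dagger$. The traceless part of $X$ is $X^\circ$. For random matrices, $\|X\|_s=\langle\|X\|^s\rangle^{1/s}$. Constants $C$ and $c$, and those implied by $\lesssim$ and $\asymp$, depend only on $N$.

Let $B_{uv}=(V_u^\dagger V_v)^\circ$. The light-cone gauge field $gA_i=iV^\dagger\partial_iV$ is, on the lattice, the Hermitian part of $iB_{u,u+a\hat e_i}/a$. The gluon distribution in a rectangle $\Omega$ is

$$
xG(x,Q^2)=\frac2\pi\int_{|k|<Q}\frac{d^2k}{(2\pi)^2}\,\big\langle\mathrm{tr}\,A_i(k)^\dagger A_i(k)\big\rangle,\qquad A_i(k)=a^2\sum_{u\in\Omega}e^{-ik\cdot u}A_i(u).\tag{2}
$$

For (1) we need only the following property at $Y=0$:

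$$
\|V_u-V_v\|_4\le(Q_0|u-v|)^{3/4}.\tag{3}
$$

The McLerran-Venugopalan model has this property, with $Q_0$ independent of $a$. There $V_u^\dagger V_v$ is a Brownian motion on $SU(N)$ whose variance $\Gamma$ behaves as $d^2\ln(1/d\Lambda_{\rm QCD})$ at small $d=|u-v|$, and $\|V_u-V_v\|_4^4\lesssim\min(1,\Gamma^2)$.

## 3. RG Equation for $V$

Put $t=\bar\alpha Y$. A *white noise* is a family $\xi_z=\xi_z^{i,b}T^b$ of Brownian motions with

$$d\xi_z^{i,b}\,d\xi_{z'}^{j,c}=\delta_{zz'}\delta^{ij}\delta^{bc}\,\frac{dt}{\pi N}.$$

The JIMWLK equation in Langevin form [12] is

$$
V_u\to\exp\Big(i\sum_zk_{uz}\cdot\mathrm{Ad}(V_z)d\xi_z\Big)\,V_u\,\exp\Big(-i\sum_zk_{uz}\cdot d\xi_z\Big).\tag{4}
$$

Here $k_{uz}=aK(u-z)$, with $K(w)=w/|w|^2$ and $K(0)=0$. The arrow stands for the Itô equation obtained by expanding to second order. This is a finite system with smooth coefficients on a compact group, so its solution is a function of the initial data and the noise.

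We use three facts.

(a) By Lévy's theorem [16], continuous martingales with constant covariations are Brownian motions, independent of the initial data. They are independent of each other if their mutual covariations vanish. In particular, an adapted orthogonal transformation of a white noise is white.

(b) Let $d\alpha$ and $d\alpha'$ be combinations of one white noise with scalar coefficients. Their covariation is proportional to $\delta^{bc}$, so $[d\alpha,d\alpha']=0$ and $e^{id\alpha}e^{id\alpha'}=e^{i(d\alpha+d\alpha')}$.

(c) The term $z=u$ cancels between the two exponentials in (4). The value of $k_{uu}$ may therefore be chosen freely.

We need the evolution of differences for a slightly more general equation. Let $\zeta$ and $\hat\zeta$ be white noises on sets $D$ and $\hat D\subset D$. Suppose that on $\hat D$

$$
G_u\to\exp\Big(i\sum_{z\in D}k_{uz}\cdot d\zeta_z\Big)G_u\exp\Big(-i\sum_{z\in\hat D}k_{uz}\cdot d\hat\zeta_z\Big),\qquad d\hat\zeta_z=\mathrm{Ad}(G_z^\dagger)d\zeta_z+d\epsilon_z,\tag{5}
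$$

where $\epsilon$ has no covariation with the noise on $D\setminus\hat D$.

Fix $u\ne v$ and put $n=\|G_u-G_v\|$ and $\kappa_z=k_{vz}-k_{uz}$. Let $n_z=\|G_z-G_w\|$, where $w$ is whichever of $u,v$ is nearer to $z$. Define

$$
\mu=\sum_{D}\kappa_z\cdot d\zeta_z,\qquad
\theta_0=\sum_{\hat D}\kappa_z\cdot\big(1-\mathrm{Ad}(G_vG_z^\dagger)\big)d\zeta_z,\qquad
\theta_\epsilon=-\mathrm{Ad}(G_v)\sum_{\hat D}\kappa_z\cdot d\epsilon_z .
$$

Write $\{\theta,\theta'\}$ for the norm of the matrix of covariations of two increments, per unit $t$.

**Lemma 1.** *The drift of $n^2$ is at most a constant times*

$$
\sum_{\hat D}|\kappa_z|^2(n_z^2+n\,n_z)+\sum_{D\setminus\hat D}|\kappa_z|^2+\Big(\{\theta_\epsilon,\theta_\epsilon\}+\{\theta_0,\theta_\epsilon\}+n\{\mu,\theta_\epsilon\}\Big).\tag{6}
$$

*If $D=\hat D$ and $\epsilon=0$, the quadratic variation of $n^2$ per unit $t$ is $\lesssim n^2\sum|\kappa_z|^2n_z^2$.*

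*Proof.* Let $M=G_vG_u^\dagger$, so that $n^2=2-2\,\mathrm{Re}\,\mathrm{tr}M/N$. By (b), $\mathrm{tr}\,M\to\mathrm{tr}\,(e^{i\mu}e^{-i(\mu-\theta)}M)$, where

$$\theta=\theta_0+\theta_\epsilon+\sum_{D\setminus\hat D}\kappa_z\cdot d\zeta_z .$$

Expand, and use the fact that $\theta$ and $[\mu,\theta]$ are traceless. This gives

$$
dn^2=\frac1N\,\mathrm{Re}\,\mathrm{tr}\Big[\theta^2M+\big([\mu,\theta]-2i\theta\big)(M-1)\Big],\qquad\|M-1\|=n .
$$

The terms containing $\theta_\epsilon$ give the last bracket of (6). The sites outside $\hat D$ give the second sum, since their contribution to $[\mu,\theta]$ vanishes by (b).

What remains is a sum over $z\in\hat D$. Its $z$ term has drift $\lesssim|\kappa_z|^2(\|G_z-G_v\|^2+n\|G_z-G_v\|)$ and martingale coefficient $\lesssim|\kappa_z|\,n\,\|G_z-G_v\|$. This term is the change of $n^2$ that $\zeta_z$ alone would produce with $\epsilon=0$, so it is symmetric in $u$ and $v$. We may therefore use the nearer of the two points. ∎

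## 4. Solution at Short Distances

**Lemma 2.** *If (3) holds, then $\|V_u-V_v\|_4\le(Q_t|u-v|)^{3/4}$ for all $t$, with $Q_t=Q_0e^{Ct}$.*

*Proof.* Equation (4) is (5) with $G=V$, $d\zeta=\mathrm{Ad}(V)d\xi$ and $\epsilon=0$. Let $\Phi(t)=\max\|V_u-V_v\|_4/|u-v|^{3/4}$.

Put $d=|u-v|$, and let $h$ be the distance from $z$ to the nearer point. For $h>0$ we have $|\kappa_z|^2\lesssim a^2d^2/[h^2(h+d)^2]$. Lemma 1, Itô's formula and Hölder's inequality give

$$
\frac{d}{dt}\langle n^4\rangle\lesssim\Phi^4d^{3/2}\int_0^\infty\frac{dh}h\,\frac{d^2}{(h+d)^2}\big(h^{3/2}+h^{3/4}d^{3/4}\big)\lesssim\Phi^4d^3 .
$$

Hence $\Phi^4(t)\le\Phi^4(0)+C\int_0^t\Phi^4$, and Gronwall's inequality gives the claim. ∎

This is a bound of BFKL type, and it allows power growth. Saturation comes from long distances.

## 5. Solution at Long Distances

**Theorem 1.** *Let $r=|p-q|$ and $a\le\lambda\le r/10$. Let $|p-p'|\le\lambda$ and $|q-q'|\le\lambda$, and let $\Lambda$ contain all lattice points within $10r$ of $p$. Then for every initial condition and every $t\ge0$,*

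$$
\big|\langle(B_{pp'},B_{qq'})\rangle\big|\le C\Big(\frac{\lambda^2}{r^2}\Big)^{\min(t,1)}\exp\Big(C\sqrt{\ln(r/\lambda)}\Big).\tag{7}
$$

The left side is the quadrupole minus the average of the product of its two dipoles. Since the initial condition is arbitrary, the Markov property reduces the case $t>1$ to $t=1$. We assume $t\le1$ for the rest of this section.

### 5.1 Separating the color rotation

Using (c), set $k_{pp}=k_{qp}$ and $k_{qq}=k_{pq}$. Let $R_p\to R_p\exp(-i\sum_zk_{pz}\cdot d\xi_z)$ with $R_p(0)=1$, and define $R_q$ in the same way. Put

$$
Z_u=R_pV_p^\dagger V_uR_p^\dagger,\qquad Z'_u=R_qV_q^\dagger V_uR_q^\dagger,\qquad H=R_pR_q^\dagger .
$$

Then

$$
(B_{pp'},B_{qq'})=\big(Z_{p'}^\circ,\ \mathrm{Ad}(H)Z'^{\,\circ}_{q'}\big).\tag{8}
$$

By (b), $Z$ solves (4) with kernel $k_{uz}-k_{pz}$ and white noise $d\xi^p=\mathrm{Ad}(R_p)d\xi$. The same holds for $Z'$ with $p$ and $q$ exchanged. Finally,

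$$
H\to\exp\Big(-i\sum_z(k_{pz}-k_{qz})\cdot d\xi^p_z\Big)H .\tag{9}
$$

The sites $p$ and $q$ do not contribute to (9).

### 5.2 Shells

In complex notation, let $\omega_z=(z-p)/(z-q)$. For $z\ne q$ let $\nu_z=a^2|d\omega/dz|^2$. In the equation for $Z$ choose $k_{zz}=k_{qz}$ for $z\neq q$, which agrees with the choice above. We use the identity

$$\frac1{u-z}-\frac1{q-z}=\frac{d\omega/dz}{\omega_u-\omega_z}.$$

After a fixed rotation of the two components of the noise at each site, it shows that the kernel for $Z$ is

$$
\sqrt{\nu_z}\,\big[K(\omega_u-\omega_z)-K(-\omega_z)\big]\qquad(u,z\ne q).\tag{10}
$$

The site $z=q$ has $|\kappa_q|=(a/r)|\omega_u-\omega_v|$.

For every site $u\ne q$ and every $h>0$,

$$
\sum_{0<|\omega_z-\omega_u|\le h}\nu_z\lesssim h^2 .\tag{11}
$$

Indeed, on the lattice cell of a site $z\ne u,q$, the distances to $u$ and to $q$ vary only by bounded factors. The image of the cell thus has area $\asymp\nu_z$ and lies within $C|\omega_z-\omega_u|$ of $\omega_u$. These images are disjoint, which proves (11). By (11), sums over dyadic annuli around a site are bounded by the corresponding planar integrals.

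Let $I=\lfloor\ln(r/C_0a)\rfloor$, with $C_0$ a large absolute constant. We may assume $I\ge1$, since otherwise (7) is trivial. Divide the sites other than $p,q$ into shells

$$S_l=\{e^{l-1}<|\omega_z|\le e^l\},\qquad -I\le l\le I+1,$$

where the first and last shells also include all remaining sites near $p$ and near $q$ respectively. Every site of $S_l$ has $|\omega_z|\asymp e^l$. The contribution of $S_l$ to the exponent in (9) is $-i\,db_l$, where

$$
db_l=\sum_{z\in S_l}\sqrt{\nu_z}\,K(-\omega_z)\cdot d\xi^p_z,\qquad\sigma_l=\sum_{z\in S_l}\frac{\nu_z}{|\omega_z|^2}.
$$

Except for the two end shells, $\sigma_l$ is a Riemann sum for $\int d^2\omega/|\omega|^2=2\pi$, with error $O(ae^{|l|}/r)$. The region outside $\Lambda$ removes less than $0.1$ from all these integrals together. Each end shell contains a full ordinary shell and has boundedly many sites. So for large $C_0$,

$$
\sigma_l\asymp1,\qquad\sum_{j<l\le m}\sigma_l\ge2\pi(m-j)-C\qquad(-I\le j\le m\le I).\tag{12}
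$$

For $-I\le j\le I$ let $D_j=\{p\}\cup\bigcup_{l\le j}S_l$, and let $D_{I+1}=\Lambda$. A *level $j$ solution* solves the equation for $Z$, with the same initial data, but with all sites restricted to $D_j$.

### 5.3 Removing one shell

**Lemma 3.** *Let $-I<j\le I+1$ and $3/4\le\gamma<1$. Let $Z$ be a level $j$ solution with white noise $\xi$. Using additional independent Brownian motions $\beta$, one can construct a white noise $\hat\xi$ on $D_{j-1}$, and the level $j-1$ solution $\hat Z$ driven by it, such that:*

1. *$d\hat\xi$ is an adapted linear combination of $d\beta$ and of $d\xi$ on $D_{j-1}$, and $\hat\xi,\hat Z$ are functions of the initial data, $\xi$ and $\beta$.*
2. *For $l<j$, the process $b_l$ is the same for $\hat\xi$ as for $\xi$.*
3. *$\|Z_u-\hat Z_u\|_2\lesssim e^{C/(1-\gamma)}\big(e^{-j}|\omega_u|\big)^\gamma$ for $u\in D_{j-1}$.*

*Proof.* Write $D=D_j$ and $\hat D=D_{j-1}$. Label each site by $e^{1-j}\omega_z$ and rescale $\nu_z$ accordingly, which leaves (10) and (11) unchanged in form. Now $p=0$, the set $\hat D$ lies in the unit disc, and $D\setminus\hat D$ lies outside it. The shell $S_l$ has radius $r_l=e^{l+1-j}$. In this proof $k$ denotes the kernel for $Z$.

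*Construction.* For $l<j$ and $z\in S_l$, put $\varphi_z=\sqrt{\nu_z/\sigma_l}\,K(-z)$. Then $\sum_{S_l}|\varphi_z|^2=1$ and $|\varphi_z|\lesssim\sqrt{\nu_z}/r_l$.

Let $E_l$ be the isometry that sends a color vector $\chi$ to the field $\varphi_z\chi$ on $S_l$. Let $\Pi=\sum_lE_lE_l^T$. Note that $b_l=\sqrt{\sigma_l}\,E_l^T\xi$.

Take independent color Brownian motions $\beta_l$, normalized like one transverse component of $\xi$. On $\hat D$, solve

$$
d\hat\xi=\Pi\,d\xi+(1-\Pi)\,O\Big[(1-\Pi)d\xi+\sum_lE_l\,d\beta_l\Big],\qquad(O\xi)_z=\mathrm{Ad}(U_z)\xi_z,\tag{13}
$$

$$
U_u\to\exp\Big(i\sum_{\hat D}k_{uz}\cdot d\hat\xi_z\Big)U_u\exp\Big(-i\sum_Dk_{uz}\cdot d\xi_z\Big),\qquad U(0)=1 .
$$

The bracket in (13) is white and has no covariation with $\Pi\,d\xi$. Since $O$ is orthogonal, $\hat\xi$ is white by (a). Also $\Pi\hat\xi=\Pi\xi$. This proves properties 1 and 2.

Rearranging (13) gives $d\hat\xi=O\,d\xi+d\epsilon$, where

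$$
d\epsilon=\sum_l\Big[E_l\,d\chi_l+(1-\Pi)(O-1)E_l\,d\chi_l'\Big],\qquad
\begin{aligned}d\chi_l&=E_l^T(1-O)d\xi,\\ d\chi_l'&=d\beta_l-E_l^Td\xi .\end{aligned}\tag{14}
$$

Define $W$ by $Z_u=W_u\hat Z_uU_u$. Both $U^\dagger$ and $W$ obey equations of the form (5):

- For $G=U^\dagger$, take $\zeta=\xi$ and $\hat\zeta=\hat\xi$.
- For $G=W$, take $d\zeta=\mathrm{Ad}(Z)d\xi$ and $d\hat\zeta=\mathrm{Ad}(\hat Z)d\hat\xi$. The error term is then $\mathrm{Ad}(\hat Z_z)d\epsilon_z$, and this extra rotation does not affect the estimates below.

Both fields start at $1$. Both stay equal to $1$ at the origin, because $k_{0z}=0$.

*Weight.* For $u\ne v$ in $\hat D$ put

$$
d=|u-v|,\qquad s=\max(|u|,|v|),\qquad L=s(1-s),\qquad f(u,v)=s^\gamma\min\{1,(d/L)^{1/2}\}.
$$

Let $\Phi(t)$ be the maximum of $\|G_u-G_v\|_2/f(u,v)$ over all pairs and over $G=U^\dagger,W$.

If $d>(1-s)/4$, then $s>1/9$ and $f\ge c$. For such pairs the ratio is bounded, because $n\le2$.

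For all other pairs $d\le4L$, so $f^2\asymp s^{2\gamma}d/L$. For these we show that the expectation of (6) is

$$
\lesssim f^2\Big(1+\frac{\Phi^2}{1-\gamma}\Big).\tag{15}
$$

*First term of (6).* Let $w\in\{u,v\}$ be nearer to $z$, and let $h=|z-w|$. The sites $z=u,v$ have $n_z=0$. For the others, $|\kappa_z|^2\lesssim\nu_zd^2/[h^2(h+d)^2]$.

We always have $f(w,z)\le(s+h)^\gamma$. If $h\le L/2$, then $s'=\max(|w|,|z|)$ obeys $s'\le2s$ and $1-s'\ge(1-s)/2$. Since $\gamma>1/2$, this gives $f(w,z)\lesssim s^\gamma(h/L)^{1/2}\asymp f\,(h/d)^{1/2}$.

By (11) and the Cauchy-Schwarz inequality, the first term has expectation at most $C\Phi^2$ times

$$
f^2\int_0^{L/2}\frac{dh}h\frac{d^2}{(h+d)^2}\Big[\frac hd+\Big(\frac hd\Big)^{1/2}\Big]+\int_{L/2}^\infty\frac{dh}h\frac{d^2}{h^2}(s+h)^{2\gamma}\ \lesssim\ \frac{f^2}{1-\gamma}.
$$

*Second term of (6).* The sites of $D\setminus\hat D$ are at distance at least $1-s$ from $u$ and $v$. By (11) they contribute $\lesssim d^2/(1-s)^2\lesssim f^2$. The site $q$ is present only for $j=I+1$, and it contributes $(a/r)^2e^{2I}d^2\le d^2\lesssim f^2$.

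*Third term of (6).* Put $\delta_z=\|U_z-1\|$ and $\bar\delta_l^{\,2}=\sum_{S_l}|\varphi_z|^2\delta_z^2$, and define

$$
\Gamma_l=\sum_{S_l}|\kappa_z||\varphi_z|,\qquad\Gamma_l'=\sum_{S_l}|\kappa_z||\varphi_z|(\delta_z+\bar\delta_l).
$$

By (14), $\theta_\epsilon$ is a sum over shells of $d\chi_l$ with a coefficient of norm $\lesssim\Gamma_l$ and $d\chi_l'$ with a coefficient of norm $\lesssim\Gamma_l'$. Different shells have no covariation. The noise at $z$ enters $d\chi_l$ with weight $\lesssim|\varphi_z|\delta_z$, and it enters $d\chi'_l$ with weight $|\varphi_z|$. Therefore

$$
\{\theta_\epsilon,\theta_\epsilon\}\lesssim\sum_l\Gamma_l'^{\,2},\qquad\{\mu,\theta_\epsilon\}\lesssim\sum_l\Gamma_l\Gamma_l',
$$

$$
\{\theta_0,\theta_\epsilon\}\lesssim\sum_l\sum_{z\in S_l}|\kappa_z||\varphi_z|\,\|G_z-G_v\|\,(\Gamma_l\delta_z+\Gamma_l').
$$

On $S_l$, the mean square norms of $\delta_z$ and $\bar\delta_l$ are at most $\Phi r_l^\gamma$. Those of $n$ and $\|G_z-G_v\|$ are at most $\Phi(r_l+s)^\gamma$. So the third term has expectation

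$$
\lesssim\Phi^2\sum_l\Gamma_l^2\,r_l^\gamma(r_l+s)^\gamma .\tag{16}
$$

It remains to bound $\Gamma_l$. For $z\ne u,v$ we have $|\kappa_z|\lesssim\sqrt{\nu_z}\min(h^{-1},d^{1/2}h^{-3/2})$, so (11) gives

$$\Gamma_l\lesssim\min\{1,(d/r_l)^{1/2}\}.$$

A site $z\in\{u,v\}$ lying in $S_l$ adds $\lesssim\nu_z/(dr_l)$. This obeys the same bound, because (11) implies $\nu_z\lesssim\min(d^2,r_l^2)$.

There are two cases in which the shell is well separated from both points: $r_l\ge Cs$, or $r_l\le s/4$ with $d\le s/2$. In both, $\Gamma_l\lesssim d\,r_l/(r_l+s)^2$.

Together these estimates give $\Gamma_l^2\lesssim d/s$ for $r_l<Cs$, and $\Gamma_l\lesssim d/r_l$ for $r_l\ge Cs$. The sum in (16) is thus

$$\lesssim s^{2\gamma}\,\frac ds+\frac{d^2s^{2\gamma-2}}{1-\gamma}\lesssim\frac{f^2}{1-\gamma}.$$

This proves (15).

*Conclusion.* For $t\le1$ we now have $\Phi^2(t)\le C+C(1-\gamma)^{-1}\int_0^t\Phi^2$. Hence $\Phi\lesssim e^{C/(1-\gamma)}$. Finally,

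$$\|Z_u-\hat Z_u\|_2\le\|W_u-1\|_2+\|U_u-1\|_2\le2\Phi|u|^\gamma,$$

which is property 3. ∎

### 5.4 Averaging over the rotations

Let $J=\min\{I,\lfloor\ln(r/2\lambda)\rfloor\}$. Then $J\ge1$, $J=\ln(r/\lambda)+O(1)$ and $p'\in D_{-J}$.

Start from $Z^{(I+1)}=Z$ and apply Lemma 3 repeatedly, with fresh $\beta$ each time. This gives solutions $Z^{(j)}$ with noises $\xi^{(j)}$. Put $\Delta_{-J}=Z^{(-J)}_{p'}$ and $\Delta_j=Z^{(j)}_{p'}-Z^{(j-1)}_{p'}$ for $j>-J$. Then

$$
Z_{p'}=\sum_{j\ge-J}\Delta_j,\qquad\|\Delta_j\|_2\lesssim e^{C/(1-\gamma)}e^{-\gamma(J+j)}.\tag{17}
$$

Do the same around $q$, using $1/\omega$ and the domains $D'_m=\{q\}\cup\bigcup_{l>m}S_l$, with $D'_{-I-1}=\Lambda$. This gives

$$
Z'_{q'}=\sum_{m\le J}\Delta'_m,\qquad\|\Delta'_m\|_2\lesssim e^{C/(1-\gamma)}e^{-\gamma(J-m)}.\tag{18}
$$

Fix $j\le m$. The term $\Delta_j$ is a function of the initial data and of a family $\mathcal N$, consisting of $\xi^{(j)}$ and the $\beta$ used at step $j$. Likewise $\Delta'_m$ is a function of the initial data and of the corresponding family $\mathcal N'$.

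The families $\mathcal N$, $\mathcal N'$ and $(b_l)_{j<l\le m}$ have constant covariations. By property 1 they are built from the noise on three disjoint sets of sites and from distinct $\beta$'s, so their mutual covariations vanish. By (a) they are independent of each other and of the initial data.

By property 2, $\mathcal N$ determines $b_l$ for $l\le j$. In the same way, $\mathcal N'$ determines $db_l'=\mathrm{Ad}(H^\dagger)db_l$ for $l>m$, because $\mathrm{Ad}(H^\dagger)d\xi^p=d\xi^q$. Equation (9) is solved by $H=H_1H_0H_2$, where all three factors start at $1$ and

$$
H_1\to e^{-i\sum_{l\le j}db_l}H_1,\qquad
H_0\to e^{-i\,\mathrm{Ad}(H_1^\dagger)\sum_{j<l\le m}db_l}H_0,\qquad
H_2\to H_2\,e^{-i\sum_{l>m}db_l'} .
$$

Condition on the initial data, $\mathcal N$ and $\mathcal N'$. Then $H_1$, $H_2$, $\Delta_j$ and $\Delta'_m$ are fixed, while $H_0$ is a Brownian motion on $SU(N)$. The adjoint Casimir is $N$, so on traceless matrices

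$$
\langle\mathrm{Ad}(H_0)\rangle=\exp\Big(-\frac t{2\pi}\sum_{j<l\le m}\sigma_l\Big)\lesssim e^{-t(m-j)},
$$

by (12). For $j>m$ we use only the Cauchy-Schwarz inequality. Inserting (17) and (18) in (8) gives

$$
\big|\langle(B_{pp'},B_{qq'})\rangle\big|\lesssim e^{C/(1-\gamma)}\sum_{j\ge-J,\ m\le J}e^{-2\gamma J+\gamma(m-j)-t(m-j)_+}\lesssim e^{C/(1-\gamma)}J^2e^{-2J\min(\gamma,t)} .
$$

In the last step, the exponent is linear in $m-j$ on $[0,2J]$, and the terms with $m<j$ decrease geometrically. The choice $1-\gamma=1/(4\sqrt J)$ gives (7). ∎

## 6. Saturation

**Theorem 2.** *Let $\bar\alpha Y\ge1$ and $Q\le1/a$. Let $\Omega$ have sides at least $1/Q$, and let $\Lambda$ contain all lattice points within $20/Q$ of $\Omega$. Then*

$$
\frac{xG(x,Q^2)}{|\Omega|}\le C\,\frac{Q^2}{\alpha_s}\,e^{C\sqrt{\mathcal L}} .
$$

*If the initial condition satisfies (3), this holds with $\mathcal L=\bar\alpha Y+\ln_+(Q_0/Q)$, uniformly in $a$ and $\Lambda$. For an arbitrary initial condition it holds with $\mathcal L=\ln(1/aQ)$, uniformly in $Y$.*

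*Proof.* Choose a multiple $\rho$ of $a$ with $1/(2Q)\le\rho\le1/Q$. Take any rectangle in $\Omega$ with at most $\rho/a$ sites per side, and let $X=ga^2\sum A_i(u)$, summed over this rectangle. We first show that

$$
\|X\|_2^2\lesssim\rho^2e^{C\sqrt{\mathcal L}}.\tag{19}
$$

Cut each row of links in direction $i$ into segments of length $\lambda\le\rho$ and at most one shorter segment. There are $\lesssim\rho^2/(a\lambda)$ segments in all. For a point $o$ of a segment from $p$ to $p'$,

$$
V_p^\dagger V_{p'}-1=(V_p^\dagger V_o-1)+(V_o^\dagger V_{p'}-1)+(V_p^\dagger V_o-1)(V_o^\dagger V_{p'}-1).
$$

Halve the segment repeatedly, down to single links, and bound the products by Lemma 2. The sum of $B$ over the links of the segment then differs from $B_{pp'}$ by a remainder with

$$\|\text{remainder}\|_2\lesssim\sum_{l\ge0}2^l\big(Q_t\lambda2^{-l}\big)^{3/2}\lesssim(Q_t\lambda)^{3/2}.$$

The remainders contribute $\lesssim\rho^2Q_t^{3/2}\lambda^{1/2}$ to $\|X\|_2$.

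Let $\lambda$ be the largest multiple of $a$ not exceeding $\rho\min\{1,(\rho Q_t)^{-3}\}$. This contribution is then $\lesssim\rho$. If there is no such multiple, or if (3) is not assumed, take $\lambda=a$, in which case there is no remainder. In every case $\ln(\rho/\lambda)\lesssim1+\mathcal L$.

For $h\ge\lambda$, the number of segments starting within distance $h$ of a given point is $\lesssim h^2/(a\lambda)$. Use $\|B\|\le1$ for pairs of segments that start less than $10\lambda$ apart, and Theorem 1 for all other pairs. This gives

$$
a^2\Big\|\sum_{\rm segments}B_{pp'}\Big\|_2^2\lesssim a^2\cdot\frac{\rho^2}{a\lambda}\cdot\frac\lambda a\Big(1+\ln\frac\rho\lambda\Big)e^{C\sqrt{\ln(\rho/\lambda)}},
$$

which proves (19).

Now consider all lattice translates of a square of side $\rho$, and apply (19) to their intersections with $\Omega$. At most $4|\Omega|/a^2$ of these are non-empty. The Fourier transform of the square has modulus at least $\rho^2/2$ for $|k|<Q$. Plancherel's theorem therefore gives

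$$
g^2\rho^4\int_{|k|<Q}d^2k\,\big\langle\|A_i(k)\|^2\big\rangle\lesssim|\Omega|\,\rho^2e^{C\sqrt{\mathcal L}} .
$$

With (2), this is the claim. ∎

The gluon density at fixed $Q^2$ is thus bounded by the transverse phase space $Q^2/\alpha_s$ times a factor that grows more slowly than any power of $1/x$. This holds for every $N_c\ge2$, with no closure of the hierarchy.

The result concerns leading logarithmic evolution at fixed coupling, and we have not optimized the constants. The factor $e^{C\sqrt{\mathcal L}}$ comes from the double logarithms allowed by Lemma 3. We expect that it can be reduced, but we have not shown this.
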